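\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}
\newcommand{\LL}{\mathbb L}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}
\newcommand{\mm}{\mathfrak m}\newcommand{\FF}{\mathcal F}
\newcommand{\WW}{\mathcal W}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\ch}{ch}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
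\end{center}

\begin{center}
{\large\bf Operations on the McKay Quiver and\\[1ex]
Hilbert Schemes of Points on Quotient Surface Singularities}

\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
We determine the classes, in the Grothendieck ring of varieties, of the
punctual Hilbert schemes of all complex quotient surface singularities.
They are polynomials in the class of the affine line, given by a recursion
on the McKay quiver. For Kleinian singularities we obtain a closed formula.
It extends G\"ottsche's formula to surfaces with such singularities, and it
refines the formula for Euler numbers due to Gyenge, N\'emethi, Szendr\H oi
and Nakajima.}

\medskip\parbox{10cm}{\footnotesize{\bf MSC 2020:}
Primary: 14C05, 14E16. Secondary: 16G70, 17B67, 14B05.}

\medskip\parbox{10cm}{\footnotesize{\bf Key words:}
Hilbert schemes, quotient singularities, McKay quiver, mesh formula,
Demazure modules}
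\end{center}

\section{Introduction}

An ideal of finite colength in the invariant ring of a finite subgroup of
$GL_2(\CC)$ determines a vector on the McKay quiver, which lists dimensions
of spaces of homomorphisms. By counting the operations which lower this
vector, we extend G\"ottsche's formula for Hilbert schemes of points to
surfaces with quotient singularities.

\subsection{Vectors on the McKay quiver}

Let $V$ be a complex vector space of dimension two and $G\subset GL(V)$ a
finite group. Let $U_i$, $i\in I$, be its irreducible representations, with
$U_0$ trivial. We identify the representation ring with $\ZZ^I$, with basis
$e_i$, and say that $U_g=\bigoplus_iU_i^{g_i}$ has {\it type} $g\in\NN^I$.
Vectors are compared entrywise, and $|g|=\sum_ig_i$.

The McKay quiver has vertex set $I$, and its arrows describe the tensor
product with $V$. Its translation and its {\it mesh operator} are
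$$\tau g=\wedge^2V\otimes g,\qquad \partial g=g-V\otimes g+\tau g.$$

\noindent{\it Example:} Let $G$ be the group of scalar matrices of order
three. Then $I=\ZZ/3$, $\tau e_i=e_{i+2}$ and
$\partial e_i=e_i-2e_{i+1}+e_{i+2}$.

\subsection{Ideals of finite colength}

Put $S=\Sym V$, $\mm=VS$, $R=S^G$ and $\mathfrak n=\mm\cap R$. For
$w\in\NN^I$ consider
$$P_w=S\otimes U_w,\qquad M_w=P_w^G.$$
Let $\Quot_w^n$ be the projective variety of all $R$-submodules
$N\subset M_w$ such that $M_w/N$ has dimension $n$ and is supported at
$\mathfrak n$. For $w=e_0$ we have $M_w=R$, and this variety is the punctual
Hilbert scheme $\Hilb_G^n$ of the quotient singularity.

We write $[Y]$ for the class of $Y$ in the Grothendieck ring of complex
varieties, $\LL=[\mathbb A^1]$, and
$$Z_G(t)=\sum_{n\ge0}[\Hilb_G^n]\,t^n.$$
For the trivial group this series equals
$\prod_{k\ge1}(1-\LL^{k-1}t^k)^{-1}$, see \cite{ES87}. This is the local
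form of G\"ottsche's formula. Two questions arise for the other groups.
\begin{itemize}
\item[Q1:] Is $[\Hilb^n_G]$ a polynomial in $\LL$, and can it be computed
from the McKay quiver?
\item[Q2:] For the Kleinian singularities, that is, for $G\subset SL(V)$,
is there a closed formula for $Z_G(t)$?
\end{itemize}

\subsection{From ideals to vectors}

Let $\FF_w(g)$ be the projective variety of all $G$-stable $S$-submodules
$F\subset P_w$ such that $P_w/F$ has type $g$ and is killed by a power of
$\mm$. We call $g$ the {\it Hom vector} of $F$. The socle of $P_w/F$ is the
subspace killed by $\mm$. Let $\FF_w(g,s)\subset\FF_w(g)$ be the locally
closed subset where the socle has type $s$. The classes of these varieties
are denoted by $c_w(g)$ and $c_w(g,s)$.

We say that $F$ is {\it saturated} if $G$ acts trivially on the socle of
$P_w/F$. Let $\nu$ be the minimal number of generators of the $R$-module
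$S$.

\begin{prop}\label{prop-sat}
The map $F\mapsto F^G$ is a bijection from the set of saturated submodules
of $P_w$ with $g_0=n$ onto $\Quot^n_w$. Each such submodule satisfies
$|g|\le\nu n$.
\end{prop}

The name for $g$ has the following origin. If $G$ contains no reflections,
the McKay quiver is the Auslander--Reiten quiver of the reflexive modules
over the completion of $R$ \cite{Aus}. For saturated $F$ and $N=F^G$, the
entry $g_i$ is then the codimension of $\Hom_R(M_{e_i},N)$ in
$\Hom_R(M_{e_i},M_w)$.

\subsection{Main results}

For $b,j\in\ZZ^I$ let $\gb bj$ be the product of the Gaussian binomial
coefficients $\gb{b_i}{j_i}$ in the variable $\LL$. It is zero unless
$0\le j\le b$. Our first result answers Q1, for all groups and in every
rank.

\begin{thm}\label{thm-rec}
Let $G\subset GL(V)$ be finite and $w\in\NN^I$. Then $c_w(0,0)=1$, and
$c_w(g,0)=0$ for $g\ne0$. For $0\ne s\le g$,
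$$c_w(g,s)=\sum_{\substack{s\le j\le g\\ 0\le s'\le g-j}}
(-1)^{|j-s|}\,\LL^{\sum_i\binom{j_i-s_i}2}
\gb js\gb{w+\tau s'-\partial(g-j)}{j}\,c_w(g-j,s').$$
Hence all $c_w(g,s)$ lie in $\ZZ[\LL]$, and so does
$$[\Quot_w^n]=\sum_{g_0=n,\ |g|\le\nu n}\ \sum_{a=0}^n c_w(g,ae_0).$$
\end{thm}

Now suppose $1\ne G\subset SL(V)$. The McKay graph is the extended Dynkin
diagram of a root system $\Delta$ of type $A$, $D$ or $E$. Let $r$ be its
rank, $h$ its Coxeter number and $Q$ its root lattice, with $|\alpha|^2=2$
for each root $\alpha$. Write $\hgt$ for the height, and put
$$u=\LL t,\qquad p=\LL^ht^{h+1},$$
$$\Theta_\Delta(t)=\prod_{\alpha\in\Delta_+}\prod_{m\ge0}
\big(1-p^mu^{\hgt\alpha}\big)\big(1-p^{m+1}u^{-\hgt\alpha}\big)
\cdot\sum_{\beta\in Q}p^{|\beta|^2/2}u^{\hgt\beta}.$$
This series lies in $\ZZ[\LL][[t]]$. It gives the answer to Q2.

\begin{thm}\label{thm-klein}
For a Kleinian singularity of type $\Delta$,
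$$Z_G(t)=\Theta_\Delta(t)\,
\prod_{k\ge1}\frac1{(1-\LL^{k-1}t^k)(1-\LL^kt^k)^r}.$$
\end{thm}

For a quasi-projective surface $X$ put $Z_X(t)=\sum_n[\Hilb^nX]\,t^n$.

\begin{cor}\label{cor-global}
Suppose the singular points of $X$ are quotient singularities with groups
$G_1,\dots,G_m$. Then $Z_X=Z_{X_{\rm reg}}\prod_aZ_{G_a}$. If they are
Kleinian of types $\Delta_1,\dots,\Delta_m$, and $\tilde X$ is the minimal
resolution, then
$$Z_X(t)=Z_{\tilde X}(t)\cdot\Theta_{\Delta_1}(t)\cdots\Theta_{\Delta_m}(t).$$
\end{cor}

\subsection{Modules of higher rank}\label{sec-higher}

Theorem~\ref{thm-klein} is the rank one case of a formula for all $M_w$.
Let $\WW$ be the Weyl group of $\Delta$, $\rho$ the half sum of the
positive roots and $\theta$ the highest root. Let $\alpha_i$ and $\varpi_i$,
for $i\in I\setminus\{0\}$, be the simple roots and the fundamental weights.
The {\it weight} of a Hom vector is
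$$\wt_w(g)=\sum_{i\ne0}(w-\partial g)_i\,\varpi_i
=\sum_{i\neq0}w_i\varpi_i+g_0\theta-\sum_{i\ne0}g_i\alpha_i .$$

For a weight $\mu$, let $\omega$ be the unique dominant weight in $\mu+Q$
with $(\omega,\theta)\le1$. There is at most one $\sigma\in\WW$ with
$\mu+\rho\in\sigma(\omega+\rho)+(h+1)Q$. If there is none, put
$\epsilon(\mu)=0$. Otherwise put
$$\epsilon(\mu)=\sgn(\sigma)\,\LL^{k(\mu)},\qquad
k(\mu)=\frac{|\mu|^2-|\omega|^2}2-\frac{|\mu+\rho|^2-|\omega+\rho|^2}{2(h+1)}.$$
We will see that $k(\mu)$ is then a nonnegative integer.

\begin{thm}\label{thm-higher}
For $1\ne G\subset SL(V)$ and every $w\in\NN^I$,
$$[\Quot^n_w]=\sum_{g:\ g_0=n}\epsilon(\wt_w(g))\,c_w(g).$$
\end{thm}

The sum is finite. The $c_w(g)$ are Poincar\'e polynomials of Nakajima
quiver varieties, for which Hausel \cite{Hau} has given a formula.

\subsection{History and related results}

For smooth surfaces, the Betti numbers and the classes of the Hilbert
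schemes were found by Ellingsrud and Str\o mme \cite{ES87} and by G\"ottsche
\cite{Go90,Go01}, see also \cite{GS,GLM}.

For singular surfaces, the formulae known to us concern Euler numbers.
Type $A$ was treated in \cite{DS,Tod}. Gyenge, N\'emethi and Szendr\H oi
\cite{GNS} proved a formula in types $A$ and $D$ and conjectured it in type
$E$, and Nakajima \cite{Nak21} proved it in all types. Bertsch, Gyenge and
Szendr\H oi \cite{BGS} extended it to higher rank. Outside $SL(V)$, Gyenge
\cite{Gye} computed the Euler numbers for cyclic groups of scalar matrices.
The Kleinian formulae come from substituting a root of unity into a series
for the orbifold, a step which does not retain the cohomological degree. To
our knowledge Q1 and Q2 have been open, the second one even in type $A_1$.

Our method is adapted from the work of Kosakowska and Schmidmeier \cite{KS}
on invariant subspaces of linear operators. They compare two objects through
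the differences of their Hom dimensions. Applying the mesh operator to these
differences gives multiplicities of summands, and the multiplicities show
which operation is available to lower the differences. They select one
operation at each step and so construct a chain of degenerations. We use the
same mechanism, in the form of Lemma~\ref{lem-mesh}, but we count all
available operations.

Several other ideas are borrowed. Counting nested pairs from both ends, with
quotient of length one, is familiar from \cite{ES98} and from Nakajima's
Hecke correspondences. The description of the fibres in
Section~\ref{sec-fibres} is the one underlying \cite{Nak09,Nak21,BGS}; we
include a direct proof. Alternating sums like the one in
Proposition~\ref{prop-one} occur as bosonic formulae for level-restricted
paths \cite{SS}. What is new in the Kleinian case is the use of this sum in
place of the root of unity.

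For $G\not\subset SL(V)$ we obtain a recursion and do not claim a closed
formula. Throughout, we compute classes of Hilbert schemes and make no
assertion about their Betti numbers.

\subsection{Organization of this paper}

Section~\ref{sec-notation} collects the rules for computing with classes and
contains the mesh formula. In Section~\ref{sec-sat} we pass from submodules
of $P_w$ to their invariants, prove Proposition~\ref{prop-sat}, and describe
the fibres of this map. Section~\ref{sec-count} is devoted to
Theorem~\ref{thm-rec}. In Section~\ref{sec-closed} we sum over the fibres,
prove the remaining results, and discuss consequences and examples.

\section{Notation and definitions}\label{sec-notation}

Varieties are complex and reduced, but they may be reducible. We call a
finite dimensional $S$-module {\it nilpotent} if a power of $\mm$ kills it.

\subsection{Classes of varieties}

We use three standard facts.
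\begin{itemize}
\item[(C1)] If a morphism $Y\to Y'$ is bijective on closed points, then
$[Y]=[Y']$.
\item[(C2)] Let $\mathcal E$ be a vector bundle on $B$ with an action of $G$
on the fibres, each of type $b$. The variety of $G$-stable subspaces of type
$j$ in the fibres has class $\gb bj[B]$. The same holds for quotients.
\item[(C3)] Suppose $[Y]=f(\LL)$ for a polynomial $f$. Then $f$ is unique,
its degree is $\dim Y$, and its leading coefficient is the number of
components of that dimension. If $Y$ is projective and admits a morphism to
a smooth variety which is a homotopy equivalence, then
$f(\LL)=\sum_kb_{2k}(Y)\LL^k$.
\end{itemize}
Fact (C1) follows by noetherian induction, as the characteristic is zero.
In (C2) the variety is a product of Grassmann bundles, one for each
isotypic component. Fact (C3) comes from the weight polynomial; the last
hypothesis forces the cohomology of $Y$ to be pure.

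\subsection{The mesh formula}

For an $S$-module $E$ with a compatible $G$-action, the groups
$\Tor_k(E)=\Tor^S_k(\CC,E)$ are the homology of the Koszul complex
$$0\longrightarrow\wedge^2V\otimes E\longrightarrow V\otimes E
\longrightarrow E\longrightarrow0.$$
In particular, $\Tor_0(E)=E/\mm E$ and $\Tor_2(E)=\wedge^2V\otimes\soc E$.

\begin{lem}\label{lem-mesh}
If $F\in\FF_w(g,s)$, then $\Tor_1(F)$ has type $\tau s$, and $F/\mm F$ has
type
$$w+\tau s-\partial g.$$
\end{lem}

\begin{proof}
Put $E=P_w/F$. Since $P_w$ is free, $\Tor_1(F)\cong\Tor_2(E)$, and there is
an exact sequence
$$0\longrightarrow\Tor_1(E)\longrightarrow F/\mm F\longrightarrow U_w
\longrightarrow\Tor_0(E)\longrightarrow0.$$
In the representation ring, the Koszul complex gives
$\Tor_0(E)-\Tor_1(E)+\tau s=\partial g$. The claim follows.
\end{proof}

Fix $\ell>\dim U_g$. Every $F\in\FF_w(g)$ satisfies
$\mm^\ell P_w\subset\mm F$. The spaces $P_w/F$ and $F/\mm^\ell P_w$ form
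vector bundles on $\FF_w(g)$. The socle of $P_w/F$ is the kernel of a map of
bundles, and $F/\mm F$ is the cokernel of such a map. By the lemma both have
constant type on $\FF_w(g,s)$. Hence {\it both form vector bundles on each
stratum $\FF_w(g,s)$.}

\section{Submodules and their invariants}\label{sec-sat}

\subsection{Saturation}

Let $\pi:P_w\to M_w$ be the average over $G$. For $N\in\Quot_w^n$ define
$$\hat N=\{x\in P_w:\ \pi(ax)\in N\text{ for all }a\in S\}.$$

\begin{proof}[Proof of Proposition~\ref{prop-sat}]
The set $\hat N$ is a $G$-stable $S$-submodule. For $x\in M_w$ the elements
$\pi(ax)$, $a\in S$, make up $Rx$, so $\hat N^G=N$. Any $G$-stable submodule
$F$ with $F^G=N$ satisfies $\pi(F)=N$ and therefore lies in $\hat N$.

Sending $x$ to the map $a\mapsto\pi(ax)$ embeds $P_w/\hat N$ into
$\Hom_R(S,M_w/N)$. Thus $P_w/\hat N$ has dimension at most $\nu n$ and is
killed by $\mathfrak n^n$. It is nilpotent, because $\mm$ is the radical of
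$\mathfrak nS$.

It remains to show that $F\in\FF_w(g)$ with $F^G=N$ is saturated if and only
if $F=\hat N$. If $F\ne\hat N$, then $\hat N/F$ is nonzero and has no
invariants. The same is true of its socle, so $F$ is not saturated.
Conversely, a nontrivial irreducible representation in the socle of $P_w/F$
gives a larger submodule with the same invariants, so $F\ne\hat N$.
\end{proof}

Let $\FF^{\rm sat}_w(g)=\bigcup_a\FF_w(g,ae_0)$, and let $z_w(g)$ be its
class. Taking invariants in the universal quotient defines a morphism
$\FF_w(g)\to\Quot_w^{g_0}$. By Proposition~\ref{prop-sat} and (C1),
\begin{equation}\label{eq-quot}
[\Quot^n_w]=\sum_{g_0=n,\ |g|\le\nu n}z_w(g).
\end{equation}

\subsection{The fibres in the Kleinian case}\label{sec-fibres}

Assume $1\ne G\subset SL(V)$, so that $\tau$ is the identity. We identify a
dominant weight $\lambda=\sum_{i\neq0}\lambda_i\varpi_i$ with the vector in
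$\NN^I$ which has these entries and $\lambda_0=0$.

Let $F'\in\FF_w^{\rm sat}(f)$. By Lemma~\ref{lem-mesh}, for $i\ne0$ the
multiplicity of $U_i$ in $F'/\mm F'$ is $(w-\partial f)_i$. Hence the weight
$\lambda=\wt_w(f)$ is dominant, and $F'/\mm F'$ is the sum of $U_\lambda$
and a trivial representation.

\begin{prop}\label{prop-fibres}
For every $g\in\NN^I$,
$$c_w(g)=\sum_f z_w(f)\;c_{\wt_w(f)}(g-f),$$
where $f$ runs over the vectors with $f\le g$, $f_0=g_0$ and
$\FF^{\rm sat}_w(f)\ne\emptyset$.
\end{prop}

\begin{proof}
Let $J(f)$ be the variety of pairs $F\subset F'$ with $F\in\FF_w(g)$ and
$F'\in\FF_w^{\rm sat}(f)$. As $f_0=g_0$, the two modules have the same
invariants, so $F'=\widehat{F^G}$. Thus $\bigsqcup_fJ(f)\to\FF_w(g)$ is
bijective. It suffices to show that $[J(f)]=z_w(f)\,c_\lambda(v)$, where
$\lambda=\wt_w(f)$ and $v=g-f$.

Fix $F'$. Lift the summand $U_\lambda$ of $F'/\mm F'$ equivariantly to $F'$,
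and let $\phi:P_\lambda\to F'$ be the induced map. Over the completion
$S^\wedge$ at $\mm$, the map $\phi$ extends to a minimal equivariant free
resolution
$$0\longrightarrow S^\wedge\otimes T_1\longrightarrow
S^\wedge\otimes(U_\lambda\oplus T_0)\longrightarrow S^\wedge\otimes_SF'
\longrightarrow0.$$
The group acts trivially on $T_0$. It also acts trivially on
$T_1\cong\Tor_1(F')$, by Lemma~\ref{lem-mesh}.

Let $E$ be an equivariant nilpotent module with $E^G=0$. Every equivariant
map from $T_0$ or $T_1$ to $E$ vanishes. Therefore composition with $\phi$
is a bijection
$$\Hom_S(F',E)^G\longrightarrow\Hom_S(P_\lambda,E)^G,$$
and it preserves images. Since $v_0=0$, this applies to all nilpotent
quotients of type $v$. So $F\mapsto\phi^{-1}(F)$ is a bijection from the
fibre of $J(f)$ over $F'$ onto $\FF_\lambda(v)$.

Now let $F'$ vary. The spaces $F'/\mm F'$ form a vector bundle on each
stratum $\FF_w(f,ae_0)$. Hence $\FF_w^{\rm sat}(f)$ is a finite disjoint
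union of locally closed sets $B$ on which $\phi$, taken modulo
$\mm^\ell P_w$ with $\ell>\dim U_g$, can be chosen to depend algebraically
on $F'$. The module $\phi^{-1}(F)$ is the kernel of the surjection
$P_\lambda\to F'/F$. So $(F,F')\mapsto(F',\phi^{-1}(F))$ is a bijective
morphism from the part of $J(f)$ over $B$ to $B\times\FF_\lambda(v)$. Now
apply (C1).
\end{proof}

\section{How many submodules have a given Hom vector?}\label{sec-count}

An {\it operation of type $j$} replaces $F$ by a larger $G$-stable submodule
$F'$ such that $F'/F$ has type $j$ and is killed by $\mm$. It lowers the Hom
vector by $j$. The operations which start at $F$ are governed by the socle
of $P_w/F$, and those which end at $F'$ are governed by $F'/\mm F'$. The
mesh formula lets us compare the two counts. We first do this in an example.

\subsection{An example}

Take the group of order three from the introduction, and $w=e_0$. We compute
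$c_w(g,e_0)$ for $g=(2,2,2)$.

An operation of type $e_0$ ends at an ideal with Hom vector $(1,2,2)$. These
ideals are generated by $\mm^3$ and one quadric, so they form a
$\mathbb P^2$. Their socle vector is $2e_2$, and by the mesh formula their
generators have type $2e_0+e_2$. So the operations of type $e_0$ have class
$(1+\LL+\LL^2)(1+\LL)$.

An operation of type $e_0+e_2$ ends at an ideal generated by $\mm^3$ and a
pencil of quadrics. Such an ideal needs an invariant generator only if the
pencil has a common linear factor. These pencils form a $\mathbb P^1$, and
the generators then have type $e_0+2e_2$. So these operations have class
$(1+\LL)^2$.

No other type $j\ge e_0$ occurs. Subtracting the second count from the first
gives
$$c_w((2,2,2),e_0)=\LL^2+\LL^3.$$
In the same way $c_w((2,1,1),e_0)=1+\LL$. The sum of the two classes is
$[\mathbb P^3]$. This agrees with $\Hilb^2_G=\mathbb P^3$, which holds
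because the singularity has embedding dimension four.

\subsection{Operations on the socle}

\begin{proof}[Proof of Theorem~\ref{thm-rec}]
{\bf The set-up.} The variety $\FF_w(0)$ is a point. A nonzero nilpotent
module has a nonzero socle, so $c_w(g,0)=0$ for $g\ne0$. For $0\le j\le g$
consider the variety of operations
$$O(g,j)=\{(F,F')\in\FF_w(g)\times\FF_w(g-j):\ \mm F'\subset F\subset F'\}.$$

\smallskip\noindent{\bf Step 1.}
Given $F$, the choice of $F'$ is the choice of a $G$-stable subspace of type
$j$ in the socle of $P_w/F$. The socles form a vector bundle on each
stratum, so (C2) gives
\begin{equation}\label{eq-from}
[O(g,j)]=\sum_{j\le s\le g}\gb sj\,c_w(g,s).
\end{equation}

\smallskip\noindent{\bf Step 2.}
Given $F'$, the choice of $F$ is the choice of a quotient of type $j$ of the
representation $F'/\mm F'$. By Lemma~\ref{lem-mesh} and (C2),
\begin{equation}\label{eq-to}
[O(g,j)]=\sum_{0\le s'\le g-j}\gb{w+\tau s'-\partial(g-j)}j\,c_w(g-j,s').
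\end{equation}

\smallskip\noindent{\bf Step 3.}
The system \eqref{eq-from} is unitriangular. We solve it by the inversion
formula for Gaussian binomial coefficients, applied at each vertex:
$$c_w(g,s)=\sum_{s\le j\le g}(-1)^{|j-s|}\,\LL^{\sum_i\binom{j_i-s_i}2}
\gb js\,[O(g,j)].$$
Substituting \eqref{eq-to} gives the recursion in the theorem.

\smallskip\noindent{\bf Conclusion.}
If $s\ne0$, then every $j$ in the sum is nonzero, so $|g-j|<|g|$. By
induction on $|g|$, all $c_w(g,s)$ lie in $\ZZ[\LL]$. The formula for
$[\Quot^n_w]$ is \eqref{eq-quot}.
\end{proof}

\subsection{Operations at a single vertex}

Operations at one vertex yield the Weyl group symmetry which is known for
quiver varieties. We put $c_w(g)=0$ if $g$ has a negative entry.

\begin{lem}\label{lem-reflect}
Let $1\ne G\subset SL(V)$, $g\in\ZZ^I$, $i\in I$ and $m=(w-\partial g)_i$.
Then $c_w(g)=c_w(g+me_i)$.
\end{lem}

\begin{proof}
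Let $y(f)$ be the class of the subset of $\FF_w(f)$ where $U_i$ does not
occur in the socle of the quotient. For $F\in\FF_w(g)$, let $F'/F$ be the
$U_i$-isotypic part of the socle of $P_w/F$.

We claim that $U_i$ does not occur in the socle of $P_w/F'$. A copy of $U_i$
there would lift to a copy $U\subset P_w/F$ with $VU\subset F'/F$. The McKay
graph has no loops, so $V\otimes U_i$ does not contain $U_i$. Thus $VU=0$
and $U\subset F'/F$, a contradiction.

Conversely, let $F'$ have Hom vector $g-ke_i$ and no $U_i$ in the socle of
$P_w/F'$. For each operation of type $ke_i$ from some $F$ to $F'$, the
module $F'/F$ is the whole $U_i$-isotypic part of the socle of $P_w/F$. By
Lemma~\ref{lem-mesh}, $U_i$ occurs $m+2k$ times in $F'/\mm F'$. Hence
$$c_w(g)=\sum_{k\in\ZZ}\gb{m+2k}k\,y(g-ke_i).$$
Passing from $g$ to $g+me_i$ replaces $m$ by $-m$. If we also replace $k$ by
$k+m$, the sum is unchanged, because $\gb{m+2k}{k+m}=\gb{m+2k}k$.
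\end{proof}

\section{Closed formulae via Demazure modules}\label{sec-closed}

In this section $1\ne G\subset SL(V)$. Let $\mathfrak g$ be the simple Lie
algebra of type $\Delta$. For its affine Kac--Moody algebra we follow
\cite{Kac}. Affine weights have the form $\ell\Lambda_0+\mu+a\delta$, with
norm $|\mu|^2+2\ell a$. We have $\alpha_0=\delta-\theta$ and
$\hat\rho=h\Lambda_0+\rho$.

The affine Weyl group $\hat\WW$ fixes $\delta$ and preserves the norm. At
level $\ell$ it acts on the finite part $\mu$ as the group
$\WW\ltimes\ell Q$, and translations have sign $+1$. For a weight $\mu$ put
$$\xi(\mu)=\Lambda_0+\mu-\tfrac12|\mu|^2\delta.$$

\subsection{Results on quiver varieties}

We need four published results.
\begin{itemize}
\item[(A)] Let $\mathfrak M(g,w)$ be the smooth Nakajima quiver variety of
the McKay graph, with dimension vector $g$ and framing $w$. Its central
fibre $\mathfrak L(g,w)$ parametrizes the nilpotent representations
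generated by the framing. So the natural morphism
$\FF_w(g)\to\mathfrak L(g,w)$ is bijective \cite{Lus,VV}. The inclusion
$\mathfrak L(g,w)\subset\mathfrak M(g,w)$ is a homotopy equivalence
\cite{Nak94}. For $g_0=0$ these are quiver varieties of the Dynkin diagram.

\item[(B)] Let ${\bf d}$ be the type of the regular representation. The
variety $\mathfrak M(n{\bf d},e_0)$ is diffeomorphic to the Hilbert scheme
of $n$ points on the minimal resolution of ${\rm Spec}\,R$ \cite{Kuz}. That
surface has $b_0=1$, $b_2=r$ and no other nonzero Betti numbers. By
G\"ottsche's formula \cite{GS},
$$\sum_{n,k}b_{2k}(\mathfrak M(n{\bf d},e_0))\,\LL^kt^n
=\prod_{k\ge1}\frac1{(1-\LL^{k-1}t^k)(1-\LL^kt^k)^r}.$$

\item[(C)] For dominant $\lambda$, let $W(\lambda)$ be the local Weyl module
over $\mathfrak g[z]$. It is finite dimensional, and it is graded with its
generator in degree zero. Let $v\in\NN^I$ with $v_0=0$, and put
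$\mu=\wt_\lambda(v)$ and $d=(|\lambda|^2-|\mu|^2)/2$. The part of
$W(\lambda)$ of weight $\mu$ and degree $k$ has dimension
$b_{2(d-k)}(\mathfrak L(v,\lambda))$. This is due to Kodera and Naoi
\cite{KN}.

\item[(D)] Let $\omega\in\lambda+Q$ be as in Section~\ref{sec-higher}, and
let $\Lambda=\xi(\omega)$, a dominant affine weight of level one. By Fourier
and Littelmann \cite{FL}, $W(\lambda)$ is isomorphic to the
$\mathfrak g[z]$-submodule $D(\lambda)$ of the simple module $L(\Lambda)$
generated by an extremal vector of weight $\xi(\lambda)$. Generators
correspond under this isomorphism. The module $D(\lambda)$ is a Demazure
module, so $\ch D(\lambda)=D_{i_1}\cdots D_{i_l}\,e^\Lambda$ for suitable
indices \cite[Chapter VIII]{Kum}. Here
$$D_ie^\xi=\frac{e^\xi-e^{\sigma_i\cdot\xi}}{1-e^{-\alpha_i}},\qquad
\sigma_i\cdot\xi=\sigma_i(\xi+\hat\rho)-\hat\rho,$$
and $\sigma_i$ is the simple reflection at $i\in I$.
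\end{itemize}

By Theorem~\ref{thm-rec}, $c_w(g)$ is a polynomial in $\LL$. So (A) and (C3)
show that
\begin{equation}\label{eq-betti}
c_w(g)=\sum_kb_{2k}(\mathfrak L(g,w))\,\LL^k
=\sum_kb_{2k}(\mathfrak M(g,w))\,\LL^k.
\end{equation}

\subsection{Summation over a fibre}

The function $\epsilon$ is chosen so that each fibre in
Proposition~\ref{prop-fibres} has total weight one.

\begin{prop}\label{prop-one}
The values of $\epsilon$ lie in $\ZZ[\LL]$, and for every dominant weight
$\lambda$,
$$\sum_{v:\ v_0=0}\epsilon(\wt_\lambda(v))\,c_\lambda(v)=1.$$
\end{prop}

\begin{proof}
The sum is finite by (C). In the notation of (C) and (D), a vector of weight
$\mu$ and degree $k$ in $W(\lambda)$ has affine weight
$$\Lambda_0+\mu-\tfrac12|\lambda|^2\delta+k\delta=\xi(\mu)-(d-k)\delta$$
in $D(\lambda)$. Together with \eqref{eq-betti} this gives
\begin{equation}\label{eq-char}
\ch D(\lambda)=\sum_{v:\ v_0=0}
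c_\lambda(v)\big|_{\LL=e^{-\delta}}\cdot e^{\xi(\wt_\lambda(v))}.
\end{equation}

We define a linear form $\Phi$, with values in Laurent polynomials in $\LL$,
on the span of the $e^\xi$ with $\xi\in\Lambda+Q+\ZZ\delta$. If
\begin{equation}\label{eq-straight}
\sigma(\xi+\hat\rho)=\Lambda+\hat\rho-k\delta
\qquad\text{for some }\sigma\in\hat\WW,\ k\in\ZZ,
\end{equation}
put $\Phi(e^\xi)=\sgn(\sigma)\LL^k$. Otherwise put $\Phi(e^\xi)=0$. The pair
$(\sigma,k)$ is unique, because $\Lambda+\hat\rho$ is regular dominant.
Clearly
$$\Phi(e^\Lambda)=1,\qquad \Phi(e^{\xi-\delta})=\LL\,\Phi(e^\xi),\qquad
\Phi(e^{\sigma_i\cdot\xi})=-\Phi(e^\xi).$$

We check that $\Phi(e^{\xi(\mu)})=\epsilon(\mu)$ for $\mu\in\lambda+Q$. The
weight $\xi(\mu)+\hat\rho$ has level $h+1$. So \eqref{eq-straight} has a
solution exactly when $\mu+\rho$ lies in the orbit of $\omega+\rho$ under
$\WW\ltimes(h+1)Q$, and the sign is the one in the definition of
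$\epsilon$. Comparing norms in \eqref{eq-straight} gives
$$|\mu+\rho|^2-(h+1)|\mu|^2=|\omega+\rho|^2-(h+1)|\omega|^2-2(h+1)k,$$
that is, $k=k(\mu)$. Moreover $\xi(\mu)$ lies in the orbit $\hat\WW\Lambda$.
Hence $\sigma\xi(\mu)\le\Lambda$ and $\sigma\hat\rho\le\hat\rho$ in the
dominance order, which shows $k\ge0$.

Next we show that $\Phi\circ D_i=\Phi$. Let
$m=\langle\xi,\alpha_i^\vee\rangle$. If $m\ge0$, then
$$D_ie^\xi=e^\xi+\sum_{a=1}^me^{\xi-a\alpha_i}.$$
The shifted reflection exchanges $\xi-a\alpha_i$ and $\xi-(m+1-a)\alpha_i$,
so $\Phi$ vanishes on the last sum. If $m=-1$, then $\sigma_i\cdot\xi=\xi$,
and both $D_ie^\xi$ and $\Phi(e^\xi)$ are zero. The case $m\le-2$ reduces to
the first case, since $D_ie^\xi=-D_ie^{\sigma_i\cdot\xi}$.

By (D) we conclude that $\Phi(\ch D(\lambda))=\Phi(e^\Lambda)=1$. Applying
$\Phi$ to \eqref{eq-char} finishes the proof.
\end{proof}

\subsection{Proofs of the closed formulae}

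\begin{proof}[Proof of Theorem~\ref{thm-higher}]
If $\lambda=\wt_w(f)$ is dominant and $v_0=0$, then
$\wt_w(f+v)=\wt_\lambda(v)$. By Propositions~\ref{prop-fibres} and
\ref{prop-one},
$$\sum_{g_0=n}\epsilon(\wt_w(g))\,c_w(g)
=\sum_{f_0=n}z_w(f)\sum_{v_0=0}\epsilon(\wt_\lambda(v))\,c_\lambda(v)
=\sum_{f_0=n}z_w(f).$$
Here $f$ runs over the finitely many vectors with
$\FF^{\rm sat}_w(f)\ne\emptyset$, and $\lambda=\wt_w(f)$. The last sum is
$[\Quot_w^n]$ by \eqref{eq-quot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-klein}]
Let $w=e_0$. To $g\in\ZZ^I$ assign the affine weight
$$\Lambda_0-\sum_{i\in I}g_i\alpha_i=\Lambda_0+\mu-g_0\delta,
\qquad\mu=\wt_w(g).$$
The map $g\mapsto(g_0,\mu)$ is a bijection from $\ZZ^I$ to $\ZZ\times Q$.
By Lemma~\ref{lem-reflect}, $c_w(g)$ depends only on the $\hat\WW$-orbit of
this affine weight. The orbit contains $\Lambda_0-n\delta$ with
$n=g_0-|\mu|^2/2$, so $c_w(g)=c_w(n{\bf d})$. Theorem~\ref{thm-higher} now
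gives
$$Z_G(t)=\sum_{\mu\in Q}\epsilon(\mu)\,t^{|\mu|^2/2}\cdot
\sum_{n\ge0}c_w(n{\bf d})\,t^n.$$
By \eqref{eq-betti} and (B), the second factor is the infinite product in
the theorem. It remains to prove that
\begin{equation}\label{eq-theta}
\sum_{\mu\in Q}\epsilon(\mu)\,t^{|\mu|^2/2}=\Theta_\Delta(t).
\end{equation}

We combine the Weyl--Kac formula for $L(\Lambda_0)$ with the expression
$$e^{-\Lambda_0}\ch L(\Lambda_0)=\prod_{m\ge1}(1-e^{-m\delta})^{-r}
\sum_{\beta\in Q}e^{-\beta-|\beta|^2\delta/2},$$
see \cite[Sections 10.4 and 12.13]{Kac}. The factors of the imaginary roots
cancel, and we obtain
$$\sum_{\sigma\in\hat\WW}\sgn(\sigma)\,
e^{\sigma(\Lambda_0+\hat\rho)-\Lambda_0-\hat\rho}
=\prod_{\gamma>0\ {\rm real}}(1-e^{-\gamma})\cdot
\sum_{\beta\in Q}e^{-\beta-|\beta|^2\delta/2}.$$
This is an identity of power series in the $e^{-\alpha_i}$. Substitute
$e^{-\alpha_i}=\LL t$ for $i\ne0$ and $e^{-\alpha_0}=\LL t^2$. Since
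$\hgt\theta=h-1$, this sends $e^{-\delta}$ to $p$. So the right hand side
becomes $\Theta_\Delta(t)$.

On the left, the exponents are the weights $\mu-a\delta$ with $\mu\in Q$ and
$\epsilon(\mu)\ne0$. Each such $\mu$ occurs once, with the sign of
$\epsilon(\mu)$. Invariance of the norm gives
$2(h+1)a=|\mu|^2+2\hgt\mu$. Therefore $e^{\mu-a\delta}$ becomes
$$p^au^{-\hgt\mu}=\LL^{|\mu|^2/2-a}\,t^{|\mu|^2/2}
=\LL^{k(\mu)}\,t^{|\mu|^2/2}.$$
This proves \eqref{eq-theta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-global}]
Stratify $\Hilb^nX$ by the lengths at the singular points. A punctual
Hilbert scheme depends only on the complete local ring, so the first formula
follows.

For a smooth quasi-projective surface $Y$ we have
$Z_Y(t)=\prod_{k\ge1}\zeta_Y(\LL^{k-1}t^k)$ by \cite{Go01,GLM}. Here
$\zeta_Y(t)=\sum_n[\Sym^nY]t^n$, which is multiplicative over disjoint
unions. The exceptional fibre over a Kleinian singularity is the disjoint
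union of a point and $r$ affine lines, so its series $\zeta$ is
$(1-t)^{-1}(1-\LL t)^{-r}$. Hence $Z_{\tilde X}$ is $Z_{X_{\rm reg}}$ times
the infinite products of Theorem~\ref{thm-klein}, one for each singular
point. The second formula follows from that theorem.
\end{proof}

\subsection{Properties of the series $Z_G$}

Setting $\LL=1$ recovers the formula of \cite{GNS,Nak21}, by an argument
which treats all types at once.

\begin{cor}
With $\eta=\exp(2\pi i/(h+1))$,
$$\sum_n\chi(\Hilb^n_G)\,t^n=\prod_{k\ge1}(1-t^k)^{-r-1}
\sum_{\mu\in Q}\eta^{\hgt\mu}\,t^{|\mu|^2/2}.$$
\end{cor}

\begin{proof}
For $x\in\rho+Q$ put
$A(x)=\sum_{\sigma\in\WW}\sgn(\sigma)\exp\big(2\pi i(\sigma x,\rho)/(h+1)\big)$.
This function is alternating under $\WW\ltimes(h+1)Q$, and $\rho$ is the
only point of $\rho+Q$ in the open fundamental alcove of that group. Hence
$A(\mu+\rho)=\epsilon(\mu)|_{\LL=1}\,A(\rho)$. By Weyl's denominator formula
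$A(\rho)\ne0$, since all positive roots have height less than $h+1$.

The set of $\mu\in Q$ of a given norm is $\WW$-stable. Summing over it gives
$\sum A(\mu+\rho)=A(\rho)\sum\eta^{\hgt\mu}$. Now use \eqref{eq-theta} and
Theorem~\ref{thm-klein}.
\end{proof}

The leading terms in $\LL$ give the dimension and the number of components
of that dimension.

\begin{cor}
Let $m_1,\dots,m_r$ be the exponents of $\Delta$. For $n\ge2$ the variety
$\Hilb^n_G$ has dimension $n$. The number of its components of this
dimension is the coefficient of $u^n$ in
$\prod_{i=1}^r\prod_{k>m_i}(1-u^k)^{-1}$.
\end{cor}

\begin{proof}
Write $t=u\LL^{-1}$, so that $p=u^{h+1}\LL^{-1}$. By
Theorem~\ref{thm-klein}, $Z_G$ lies in $\ZZ[\LL^{-1}][[u]]$. Its value at
$\LL^{-1}=0$ is
$$\prod_{\alpha\in\Delta_+}(1-u^{\hgt\alpha})\prod_{k\ge1}(1-u^k)^{-r}.$$
The number of positive roots of height $k$ is the number of exponents
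$m_i\ge k$, so this is the stated product. Since $1$ is an exponent, its
coefficients are positive for $n\ge2$. Now apply (C3).
\end{proof}

\noindent{\it Example 1:} For the quadric cone, of type $A_1$, formula
\eqref{eq-theta} reads
\begin{align*}
\Theta_{A_1}(t)&=\sum_{m\in\ZZ}\Big(\LL^{6m^2-m}\,t^{9m^2}
-\LL^{6m^2-5m+1}\,t^{(3m-1)^2}\Big)\\
&=1-\LL t-\LL^2t^4+(\LL^5+\LL^7)t^9-\cdots.
\end{align*}
The classes of $\Hilb_G^n$ for $n=2,3,4$ are
$$1+\LL+\LL^2,\qquad 1+\LL+2\LL^2+\LL^3,\qquad
1+\LL+2\LL^2+3\LL^3+2\LL^4.$$
The last one can be checked by hand. The ideals with Hilbert functions
$(1,3)$, $(1,2,1)$ and $(1,1,1,1)$ contribute $1$,
$\LL(1+\LL)(1+\LL+\LL^2)$ and $\LL^3(1+\LL)$, respectively.

\medskip\noindent{\it Example 2:} For the singularity $xy=z^3$, of type
$A_2$, the classes for $n=2,3,4$ are
$$1+\LL+\LL^2,\qquad 1+\LL+2\LL^2+2\LL^3,\qquad
1+\LL+2\LL^2+4\LL^3+3\LL^4.$$
For $n=4$ the same three Hilbert functions contribute $1$,
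$\LL+2\LL^2+4\LL^3+\LL^4$ and $2\LL^4$.

\end{document}
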